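\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\def\eps{\varepsilon}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\na{\nabla}
\def\pa{\partial}
\def\vphi{\varphi}
\def\Rn{\RR^{n+1}_+}
\def\ou{\overline u}
\def\J{\mathscr J}
\def\Ja{\mathscr J_\alpha}
\def\capa{{\rm cap}_s}
\def\supp{{\rm supp}\,}
\def\qed{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Random Homogenization for Fractional Obstacle Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce the homogenization theorem of Caffarelli and Mellet for the fractional obstacle problem from a capacity estimate in a single cell, proved with Hardy's inequality and a logarithmic cut-off.
\end{abstract}

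\section{Introduction}
Fix $s\in(0,1)$, an obstacle $\vphi$, and a set $T_\eps\subset\RR^n$ made of small holes, one near each point of $\eps\ZZ^n$. Let $v^\eps$ solve
\begin{equation}\label{eq:frac}
\min\Big\{\|(-\Delta)^{s/2}v\|_{L^2(\RR^n)}^2\,;\ v\in \dot H^s(\RR^n),\ v\geq\vphi\mbox{ on }T_\eps\Big\}.
\end{equation}
We look for the limit of $v^\eps$ when the holes are random and have capacity of order $\eps^n$. The model case is that of balls with radii $r(k,\omega)\,\eps^{n/(n-2s)}$.

For the Laplacian, such questions go back to V.~Marchenko and E.~Khruslov \cite{MK}, J.~Rauch and M.~Taylor \cite{RT}, and D.~Cioranescu and F.~Murat \cite{CiM}. The fractional problem was solved by L.~Caffarelli and A.~Mellet \cite{CM}: if the capacities are stationary and ergodic, the limit satisfies
$$(-\Delta)^s v-c\,(v-\vphi)_-=0$$
for a constant $c\geq0$, where $t_-=\max(0,-t)$. They build a corrector from an auxiliary obstacle problem, using the subadditive ergodic theorem, Harnack's inequality and gradient estimates.

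M.~Focardi \cite{F1} gave a more elementary proof by $\Gamma$-convergence, which also identifies $c$ in terms of the mean capacity. It rests on a version of the joining lemma of N.~Ansini and A.~Braides \cite{AB}, by which a sequence is modified so as to be constant on well-chosen annuli around the holes. It also requires a comparison principle for capacitary potentials and the uniform convergence of relative capacities. Nonlocal versions of these tools are used in \cite{F2} and in the recent work of F.~Deangelis, M.~Focardi and C.~I.~Zeppieri \cite{DFZ}, which treat more general energies and distributions of holes than we do.

Here we prove the theorem of \cite{CM} without any of these tools. We solve no auxiliary equation, use no capacitary potential or relative capacity, and leave the sequence unmodified in the lower bound. After recalling the local form of the problem, we describe the two observations that make this possible.

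\subsection{Variational formulation}\label{sec:var}
Let $n\geq2$ and $a=1-2s$. Points of $\Rn=\RR^n\times[0,\infty)$ are written $X=(x,y)$, and we set
$$d\mu=y^a\,dx\,dy,\qquad \|f\|_A^2=\int_A|f|^2\,d\mu,\qquad \|f\|=\|f\|_{\Rn}.$$
By the extension theorem of L.~Caffarelli and L.~Silvestre \cite{CS}, there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:ext}
\min\big\{\|\na u\|^2\,;\ u(\cdot,0)=v\big\}=\kappa\,\|(-\Delta)^{s/2}v\|^2_{L^2(\RR^n)},
\end{equation}
so (\ref{eq:frac}) is a boundary obstacle problem in $\Rn$. As in \cite{CM}, we pose it in an arbitrary relatively open set $D\subset\Rn$, with $\Sigma=D\cap\{y=0\}$.

Let $\mathcal D(D)$ be the set of smooth functions with compact support in $D$; they need not vanish on $\Sigma$. Its completions for the norms $(\|v\|^2+\|\na v\|^2)^{1/2}$ and $\|\na v\|$ are denoted by $W_0^{1,2}(D,|y|^a)$ and $\dot W_0^{1,2}(D,|y|^a)$. By Hardy's inequality (\ref{eq:hardy}), the second norm controls the first on bounded sets, so the two spaces agree if $D$ is bounded. The theorem of \cite{CM} is stated in the first space, while (\ref{eq:frac}) calls for the second. {\it We let $V$ be either of them}, and extend its elements by zero. The problem is then
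\begin{equation}\label{eq:min}
\J(u^\eps)=\min_{v\in K_\eps}\J(v),\qquad u^\eps\in K_\eps,
\end{equation}
where
$$\J(v)=\frac12\|\na v\|^2,\qquad K_\eps=\{v\in V\,;\ v\geq\vphi\mbox{ on }T_\eps\}.$$
Inequalities on subsets of $\{y=0\}$ are meant quasi-everywhere, for quasi-continuous representatives, so that $K_\eps$ is closed and convex. We use two standard properties of these spaces (see \cite{HKM,Ku}):
\begin{itemize}
\item[(P1)] A weakly convergent sequence in $V$ converges strongly in $L^2_{\rm loc}(\Rn,\mu)$, and its traces on $\{y=0\}$ converge strongly in $L^2_{\rm loc}(\RR^n)$.
\item[(P2)] The operations $u\vee v=\max(u,v)$ and $u\wedge v=\min(u,v)$ are continuous from $V\times V$ to $V$, and $\J(u\vee v)+\J(u\wedge v)=\J(u)+\J(v)$.
\end{itemize}

\subsection{Scheme of the proof}
Each hole lies in the base $P_k$ of a cell $Q_k$, where
$$P_k=\eps k+[-\eps/2,\eps/2)^n,\qquad Q_k=P_k\times[0,\eps),\qquad k\in\ZZ^n.$$
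The first observation is that these cells fill only the layer $\{y<\eps\}$. The Dirichlet energy of a weak limit is already accounted for by the region $\{y>\eps\}$. Hence {\it all} the energy in the cells is available for the capacity term, and nothing has to be joined.

The second observation is that a function lying above $t$ on a hole, with mean $m$ on $P_k$, has energy in $Q_k$ at least $1-o(1)$ times the capacity of the hole times $(m-t)_-^2$. With some fixed constant in place of $1-o(1)$, this is a form of the capacitary Poincar\'e inequality of V.~Maz'ya \cite[Chapter 10]{Ma}. We follow its classical proof: subtract the mean, cut off, and use the result as a competitor for the capacity. A logarithmic cut-off gives the sharp constant, and the same cut-off gives the matching upper bound.

That cut-off is also classical, and it can be seen as a continuous form of De Giorgi's averaging over annuli used in \cite{AB,F1}. For the Laplacian, related estimates in a cell appear in \cite{RT,MK,KP}. We take the form of the test functions from \cite{CiM,CM}, and the way of applying the ergodic theorem from \cite{F1}. Our contribution is the shorter argument obtained by combining the two observations.

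\section{Assumptions and main result}
\subsection{The set $T_\eps$}
The capacity of $S\subset\RR^n$ is
$$\capa(S)=\inf\big\{\|\na h\|^2\,;\ h\in W_0^{1,2}(\Rn,|y|^a),\ h\geq1\mbox{ on }S\big\}.$$
We write $B^n_r(x)\subset\RR^n$ and $B_r^+(x)\subset\Rn$ for the closed ball and half ball of radius $r$ centered at $(x,0)$. The holes $S_\eps(k,\omega)\subset\RR^n$ depend on a point $\omega$ of a probability space $(\Omega,\mathcal F,\mathcal P)$ and satisfy the two hypotheses of \cite{CM}.

\medskip
\noindent{\bf Assumption 1:} {\it There are constants $M$, $\overline\gamma$ and a process $\gamma$ such that, almost surely, for all $k$ and $\eps$,
$$\capa(S_\eps(k,\omega))=\eps^n\gamma(k,\omega),\qquad \gamma(k,\omega)\leq\overline\gamma,\qquad S_\eps(k,\omega)\subset B^n_{\rho_\eps}(\eps k),$$
where $\rho_\eps=M\eps^{n/(n-2s)}$.}

\medskip
\noindent{\bf Assumption 2:} {\it We have $\gamma(k+k',\omega)=\gamma(k,\tau_{k'}\omega)$ for an ergodic, measure-preserving action $(\tau_k)$ of $\ZZ^n$ on $\Omega$.}

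\medskip
The constraint is imposed on $T_\eps(\omega)=\Sigma\cap\bigcup_kS_\eps(k,\omega)$. We also allow holes near the edge of $\Sigma$ to be discarded, provided that each compact subset of $\Sigma$ is unaffected for small $\eps$.

\subsection{Main result}
Define
$$\alpha_0=\mathbb E\,[\gamma(0,\cdot)],\qquad \Ja(v)=\J(v)+\frac{\alpha_0}{2}\int_\Sigma(v-\vphi)_-^2\,dx.$$

\begin{theorem}\label{thm:main}
Under Assumptions {\bf 1} and {\bf 2}, the following holds for almost every $\omega$. Let $D$ be any open subset of $\Rn$ and let $\vphi$ be continuous on $\Sigma$. Whenever the solutions $u^\eps$ of (\ref{eq:min}) exist and stay bounded in $V$ as $\eps\to0$, they converge weakly in $V$ to the unique minimizer $\ou$ of $\Ja$ on $V$.

Moreover, if $\gamma\geq\underline\gamma>0$ almost surely, then $\alpha_0\geq\underline\gamma>0$.
\end{theorem}

This is Theorem 2.1 of \cite{CM}, where $\vphi$ is $C^{1,1}$ and $\alpha_0$ is not computed. There, the existence of $u^\eps$ is implicit and its boundedness is asserted at the start of the proof. Making them explicit loses nothing: weakly convergent sequences are bounded, so our statement covers every case in which the conclusion can hold. The proviso cannot be dropped, because the obstacle may conflict with the Dirichlet condition (see Appendix \ref{app:ex}). It is satisfied as soon as this conflict is excluded in one of the usual ways:

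\begin{lemma}\label{lem:bound}
The solutions $u^\eps$ exist and are bounded in $V$ in each of the following cases.
\begin{itemize}
\item[(i)] Problem (\ref{eq:min}) has a solution when $T_\eps$ is replaced by $\Sigma$. If $D$ is bounded or $V=\dot W_0^{1,2}(D,|y|^a)$, this only means that some element of $V$ lies above $\vphi$ on $\Sigma$.
\item[(ii)] $D$ is bounded, $\vphi$ is bounded above, and $T_\eps$ consists of holes for which $B^+_{2\rho_\eps}(\eps k)\subset D$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:bound}. Choosing $V=\dot W_0^{1,2}(\Rn,|y|^a)$ and taking traces, we obtain from (\ref{eq:ext}):

\begin{corollary}
If $\vphi$ is continuous and lies below an element of $\dot H^s(\RR^n)$, then almost surely the solutions of (\ref{eq:frac}) converge weakly in $\dot H^s(\RR^n)$ to a solution of $\kappa(-\Delta)^sv=\alpha_0(v-\vphi)_-$.
\end{corollary}

Theorem \ref{thm:main} comes from the following deterministic estimate, in which $m_k(v)$ denotes the mean of $v(\cdot,0)$ over $P_k$.

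\begin{proposition}\label{prop:cell}
Let $S\subset B^n_\rho(\eps k)$ with $0<\rho<\eps/4$. For a constant $C$ depending only on $n$ and $s$, and with
$$\lambda=\Big(1+\frac{C}{\log(\eps/4\rho)}\Big)^2,$$
the following hold.
\begin{itemize}
\item[(i)] If $v\in V$, $t\in\RR$ and $v\geq t$ on $S$, then
$$\capa(S)\,(m_k(v)-t)_-^2\leq\lambda\,\|\na v\|_{Q_k}^2.$$
\item[(ii)] For each $\delta>0$ there is $w\in W_0^{1,2}(\Rn,|y|^a)$, supported in $B^+_{\eps/4}(\eps k)$, with
$$w\geq1\mbox{ on }S,\qquad\|\na w\|^2\leq\lambda\,(\capa(S)+\delta),\qquad\|w\|\leq C\eps\|\na w\|.$$
\end{itemize}
\end{proposition}

We prove it in Section \ref{sec:cell}. We will apply it with $\rho=\rho_\eps$. Since $\rho_\eps/\eps\to0$, the corresponding constant $\lambda_\eps$ tends to $1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}
Randomness is used only once. By the multiparameter ergodic theorem \cite[Section 6.1]{Kr}, almost surely the averages of the bounded process $\gamma(k,\omega)$ over boxes of $\ZZ^n$ with a vertex at the origin tend to $\alpha_0$ as all the sides tend to infinity. We fix such an $\omega$, for which Assumption 1 also holds, and write $\gamma_k=\gamma(k,\omega)$.

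The indicator functions of boxes with a vertex at the origin span a dense subspace of $L^1(\RR^n)$. Hence the bounded functions $\sum_k\gamma_k1_{P_k}$ converge to $\alpha_0$ weakly-$*$ in $L^\infty(\RR^n)$, and so
\begin{equation}\label{eq:erg}
\sum_k\eps^n\gamma_k\,f^\eps_k\longrightarrow\alpha_0\int_{\RR^n} f\,dx\qquad\mbox{whenever}\quad\sum_kf_k^\eps1_{P_k}\to f\mbox{ in }L^1(\RR^n).
\end{equation}

To avoid any discussion of $\pa D$, we localize the energies. For $\zeta\in\mathcal D(D)$ with $0\leq\zeta\leq1$, let
$$\J^\zeta(v)=\frac12\int\zeta|\na v|^2d\mu,\qquad\Ja^\zeta(v)=\J^\zeta(v)+\frac{\alpha_0}2\int_\Sigma\zeta\,(v-\vphi)_-^2\,dx.$$
The two parts of Proposition \ref{prop:cell} give the next two lemmas, valid along any sequence $\eps\to0$.

\begin{lemma}\label{lem:low}
If $u^\eps\in K_\eps$ and $u^\eps\rightharpoonup u$ in $V$, then $\liminf\J^\zeta(u^\eps)\geq\Ja^\zeta(u)$.
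\end{lemma}

\begin{lemma}\label{lem:up}
For each $v\in\mathcal D(D)$ there are $v^\eps\rightharpoonup v$ in $V$ such that $v^\eps\geq\vphi$ on $T_\eps\cap\supp\zeta$ and $\limsup\J^\zeta(v^\eps)\leq\Ja^\zeta(v)$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
The last assertion is clear from the definition of $\alpha_0$. Since $\Ja$ is strictly convex where it is finite, it suffices to show that any weak limit $u$ of a subsequence of $u^\eps$ has finite energy and minimizes $\Ja$. Taking the supremum over $\zeta$ in Lemma \ref{lem:low} gives $\Ja(u)\leq\liminf\J(u^\eps)<\infty$.

Let $v$ and $v^\eps$ be as in Lemma \ref{lem:up}. The function $u^\eps+\zeta(v^\eps-u^\eps)$ belongs to the convex set $K_\eps$, so by minimality
$$\int\na u^\eps\cdot\na\big(\zeta(v^\eps-u^\eps)\big)\,d\mu\geq0.$$
As $p\cdot(q-p)\leq\frac12|q|^2-\frac12|p|^2$, this implies
$$\J^\zeta(u^\eps)\leq\J^\zeta(v^\eps)+\int(v^\eps-u^\eps)\,\na u^\eps\cdot\na\zeta\,d\mu.$$
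The two lemmas and (P1) let us pass to the limit:
\begin{equation}\label{eq:loc}
\Ja^\zeta(u)\leq\Ja^\zeta(v)+\int(v-u)\,\na u\cdot\na\zeta\,d\mu.
\end{equation}
The right-hand side is continuous in $v\in V$, so (\ref{eq:loc}) holds for all $v\in V$. If $v-u$ has compact support in $D$, we choose $\zeta=1$ near that support. The last integral then vanishes, and $u=v$ wherever $\zeta\neq1$. Thus $\Ja(u)\leq\Ja(v)$.

Finally, let $v\in V$ be arbitrary with $\Ja(v)<\infty$. Take $\psi_j\in\mathcal D(D)$ converging to $v-u$ in $V$, and set
$$v_j=(u\wedge v)\vee\big((u+\psi_j)\wedge(u\vee v)\big).$$
Then $v_j=u$ outside $\supp\psi_j$, and $v_j\to v$ in $V$ by (P2). Along a subsequence the traces converge almost everywhere, and $(v_j-\vphi)_-^2\leq(u-\vphi)_-^2+(v-\vphi)_-^2$. By dominated convergence, $\Ja(u)\leq\Ja(v_j)\to\Ja(v)$.\qed

\medskip
In the next two proofs, sums run over the $O(\eps^{-n})$ indices $k$ for which $Q_k$ meets $\supp\zeta$. For small $\eps$ these cells lie in a fixed compact subset of $D$. Thus $\vphi$ is bounded and uniformly continuous on their bases, uniformly in $\eps$, and $T_\eps\cap P_k=S_\eps(k,\omega)$.

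\medskip
\noindent{\bf Proof of Lemma \ref{lem:low}:}
We split the energy at height $\eps$. The fields $1_{\{y>\eps\}}\na u^\eps$ converge weakly to $\na u$ in $L^2(\mu)$, so
$$\liminf\int_{\{y>\eps\}}\zeta|\na u^\eps|^2d\mu\geq\int\zeta|\na u|^2d\mu.$$
Below that height, Proposition \ref{prop:cell}(i) in each cell gives
$$\int_{\{y<\eps\}}\zeta|\na u^\eps|^2d\mu\geq\frac1{\lambda_\eps}\sum_k\eps^n\gamma_kf_k^\eps,\qquad f_k^\eps=\Big(\inf_{Q_k}\zeta\Big)\Big(m_k(u^\eps)-\inf_{P_k}\vphi\Big)_-^2.$$
Averaging over the cubes $P_k$ is a contraction of $L^2$ that tends strongly to the identity, and the traces of $u^\eps$ converge in $L^2_{\rm loc}$ by (P1). Therefore $\sum_kf_k^\eps1_{P_k}\to\zeta(u-\vphi)_-^2$ in $L^1(\RR^n)$. By (\ref{eq:erg}), the lower bound above tends to $\alpha_0\int_\Sigma\zeta(u-\vphi)_-^2\,dx$. Adding the two parts proves the lemma.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:up}:}
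Let $w_k$ be given by Proposition \ref{prop:cell}(ii) for $S=S_\eps(k,\omega)$ and $\delta=\eps^{n+1}$. Set
$$v^\eps=v+z^\eps,\qquad z^\eps=\sum_kc_kw_k,\qquad c_k=\sup_{P_k}\,(v-\vphi)_-.$$
Then $v^\eps\in V$, and $v^\eps\geq v+c_k\geq\vphi$ on each of these holes. The $c_k$ are bounded and the $w_k$ have disjoint supports, so $\|\na z^\eps\|\leq C$ and $\|z^\eps\|\leq C\eps$. Hence $z^\eps\rightharpoonup0$ in $V$, and
$$\J^\zeta(v^\eps)=\J^\zeta(v)+\J^\zeta(z^\eps)+o(1).$$
We conclude by (\ref{eq:erg}), which gives
$$\J^\zeta(z^\eps)\leq\frac{\lambda_\eps}2\sum_k\eps^n(\gamma_k+\eps)\,c_k^2\,\sup_{Q_k}\zeta\ \longrightarrow\ \frac{\alpha_0}2\int_\Sigma\zeta\,(v-\vphi)_-^2\,dx.$$
\qed

\section{Proof of Proposition \ref{prop:cell}}\label{sec:cell}
We may assume $k=0$, and we write $Q=Q_0$, $P=P_0$ and $B=B^+_{\eps/4}(0)$.

\subsection{Two classical inequalities}
We need the inequalities of Hardy and Poincar\'e,
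\begin{align}
\big\|v/|X|\big\|&\leq\frac2{n-2s}\,\|\na v\|,\label{eq:hardy}\\
\|v-m_0(v)\|_Q&\leq C\eps\,\|\na v\|_Q.\label{eq:poinc}
\end{align}
We recall their proofs for $v\in\mathcal D(\Rn)$; they extend to $\dot W_0^{1,2}(\Rn,|y|^a)$ by density.

In polar coordinates, the radial part of $\mu$ is $r^{n+a}dr$. Since $n+a-1=n-2s>0$, on each ray we have
$$(n-2s)\int_0^\infty\frac{v^2}{r^2}\,r^{n+a}dr=-2\int_0^\infty\frac vr\,\pa_rv\ r^{n+a}dr.$$
Integrating over the rays and applying the Cauchy--Schwarz inequality gives (\ref{eq:hardy}).

Next, let $m(y)$ be the mean of $v(\cdot,y)$ over $P$. The usual Poincar\'e inequality in $P$, applied at each height, gives $\|v-m(y)\|_Q\leq C\eps\|\na_xv\|_Q$. For $y<\eps$ we also have
$$|m(y)-m(0)|^2\leq\int_0^\eps t^{-a}dt\int_0^\eps t^am'(t)^2dt\leq\frac{\eps^{1-a-n}}{1-a}\,\|\pa_yv\|_Q^2.$$
As $\mu(Q)=\eps^{n+1+a}/(1+a)$, we obtain (\ref{eq:poinc}).

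\subsection{The logarithmic cut-off}
Let $L=\log(\eps/4\rho)$ and
$$\eta(X)=\min\Big\{1,\ \frac1L\log_+\frac{\eps}{4|X|}\Big\}.$$
This Lipschitz function takes values in $[0,1]$, equals $1$ on $S$, vanishes outside $B$, and satisfies $|\na\eta|\leq1/(L|X|)$. Consequently
\begin{equation}\label{eq:cut}
\|\na(\eta f)\|\leq\|\na f\|_B+\frac1L\,\big\|f/|X|\big\|_B.
\end{equation}
Both parts of the proposition follow from this inequality.

\medskip
\noindent{\bf Proof of (i):} We may assume $t>m_0(v)$. Let $f=v-m_0(v)$, and let $\chi$ be a cut-off equal to $1$ on $B$, supported in $B^+_{\eps/3}(0)\subset Q$, with $|\na\chi|\leq C/\eps$. By (\ref{eq:hardy}) and (\ref{eq:poinc}),
$$\big\|f/|X|\big\|_B\leq C\|\na(\chi f)\|\leq C\|\na v\|_Q+\frac C\eps\|f\|_Q\leq C\|\na v\|_Q.$$
So (\ref{eq:cut}) gives $\|\na(\eta f)\|^2\leq\lambda\|\na v\|_Q^2$. This proves (i), because $\eta f/(t-m_0(v))$ is admissible in the definition of $\capa(S)$.

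\medskip
\noindent{\bf Proof of (ii):} Take $h$ admissible for $\capa(S)$ with $\|\na h\|^2\leq\capa(S)+\delta$, and let $w=\eta h$. Then $w\geq1$ on $S$, and (\ref{eq:cut}) and (\ref{eq:hardy}) give $\|\na w\|^2\leq\lambda\|\na h\|^2$. Since $|X|\leq\eps$ on the support of $w$, (\ref{eq:hardy}) also gives $\|w\|\leq C\eps\|\na w\|$.\qed

\appendix
\section{Proof of Lemma \ref{lem:bound}}\label{app:bound}
(i) Let $U$ be the solution with constraint on all of $\Sigma$. Replacing $U$ by $U\vee0$, we may assume $U\geq0$. Given $v\in K_\eps$, let $v_+=v\vee0$. We have $\J(v_+\vee U)\geq\J(U)$ by minimality, so (P2) gives $\J(v_+\wedge U)\leq\J(v_+)\leq\J(v)$. It is therefore enough to minimize $\J$ over
$$\{v\in K_\eps\,;\ 0\leq v\leq U,\ \J(v)\leq\J(U)\}.$$
This set contains $U$, is closed and convex, and lies in the ball of radius $\|U\|_V$. Hence $u^\eps$ exists and $\|u^\eps\|_V\leq\|U\|_V$.

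\medskip
\noindent(ii) Fix a smooth $\chi\geq0$, supported in $B_2^+(0)$ and equal to $\sup(\vphi\vee0)$ on $B_1^+(0)$. The sum of the functions $\chi\big((X-(\eps k,0))/\rho_\eps\big)$ over the holes of $T_\eps$ belongs to $K_\eps$. For small $\eps$ its energy is at most $C\eps^{-n}\rho_\eps^{n-2s}\leq C$. Since $D$ is bounded, $\J$ is coercive on $V$, and the claim follows.\qed

\section{An example with unbounded energy}\label{app:ex}
Take $s\geq1/2$, $\vphi=1$ and $D=(0,1)\times(-1,1)^{n-1}\times[0,1)$. With $r=\eps^{n/(n-2s)}$ and $0<d_\eps\leq r$, let
$$S_\eps(k)=\eps k+d_\eps e_1+[0,r]^n,$$
and let $T_\eps$ be the union of the holes contained in $\Sigma$. Assumptions 1 and 2 hold with $\gamma$ constant, and $u^\eps$ exists because $T_\eps$ is compact in $\Sigma$. Its trace $f$ vanishes for $x_1<0$ and is at least $1$ on $S_\eps(0)$. By (\ref{eq:ext}) and the integral form of the $\dot H^s$ norm,
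$$\J(u^\eps)\geq c\iint\frac{|f(x)-f(x')|^2}{|x-x'|^{n+2s}}\,dx\,dx'\geq c'\,r^{n-1}\int_{d_\eps}^{d_\eps+r}t^{-2s}\,dt.$$
Since $2s\geq1$, we can choose $d_\eps$ so small that $\J(u^\eps)\geq1/\eps$. Then $u^\eps$ has no weak limit in $V$, so the boundedness in Theorem \ref{thm:main} does not follow from Assumptions 1 and 2 alone.

\end{document}
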